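\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill\ensuremath{\Box}\medskip}

\newcommand{\nca}{\mathit{nca}}
\newcommand{\tp}{\mathit{top}}
\newcommand{\last}{\mathit{last}}
\newcommand{\att}{\mathit{att}}
\newcommand{\Ex}{\mathit{Ex}}
\newcommand{\et}{\mathit{et}}
\newcommand{\sdom}{\mathit{sdom}}
\newcommand{\idom}{\mathit{idom}}
\newcommand{\ret}{\rightsquigarrow}

\title{Path-Evaluation Problems on Pure Pointer Machines:\\
Linear Time Off-Line and Optimal Time in Batches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchsbaum, Georgiadis, Kaplan, Rogers, Tarjan, and Westbrook solved six
off-line problems on trees and flowgraphs in linear time on a pointer machine
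that can do arithmetic and compare integers. We obtain all six bounds on a
pure pointer machine, which has no integers at all. In particular, dominators
and interval forests take linear time on Sch\"onhage's storage modification
machine. The main tool is a partition of a depth-first search tree into
connected intervals of its preorder, which lets us replace the usual data
structures by static networks of minima and maxima. We also determine the
cost of relaxing the off-line assumption. If links, nearest-common-ancestor
queries, and path-maximum queries on an $n$-vertex forest arrive in batches,
then a batch of size $b$ takes $O(b\log\log(4+n/b))$ amortized time. The same
bound holds for the dominators of a flowgraph that grows by batches of new
vertices. It is optimal for every $b$, even with arithmetic, randomization,
and unlimited preprocessing.
\end{abstract}

\section{Introduction}

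\begin{table}[t]
\caption{Time bounds for $n$ vertices, $m$ edges or queries, and batches of
$b$ operations. The new upper bounds hold on a pure pointer machine; the new
lower bounds allow arithmetic. Batch bounds are amortized. The bound of
\cite{abt} is stated there as expected parallel work.}
\label{tab:bounds}
\begin{center}\small
\begin{tabular}{l|l|l}
\hline
Problem & Previous Bound & This Paper\\ \hline
Off-line NCAs & $O(n+m)$ with arithmetic \cite{bgkrtw} & $O(n+m)$\\
MST verification & $O(n+m)$ with arithmetic \cite{bgkrtw} & $O(n+m)$\\
Randomized MST construction & $O(n+m)$ with arithmetic \cite{bgkrtw} & $O(n+m)$\\
Interval analysis & $O(n+m)$ with arithmetic \cite{bgkrtw} & $O(n+m)$\\
Dominators & $O(n+m)$ with arithmetic \cite{bgkrtw} & $O(n+m)$\\
Component trees & $O(n)$ with arithmetic \cite{bgkrtw} & $O(n)$\\ \hline
Batched links and NCAs & $O(\min\{b\log\log n,\,n+b\})$ \cite{at,bgkrtw}
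 & $\Theta(b\log\log(4+n/b))$\\
Batched links and path maxima & $O(b\log(2+n/b))$ \cite{abt}
 & $\Theta(b\log\log(4+n/b))$\\ \hline
\end{tabular}
\end{center}
\end{table}

We revisit six problems that Buchsbaum et al.~\cite{bgkrtw} solved in linear
time on a pointer machine: nearest common ancestors (NCAs), verification and
randomized construction of minimum spanning trees (MSTs), interval analysis,
dominators, and component trees. Their time bounds are optimal, but they rest
on two assumptions. The machine can do arithmetic on integers and compare
them in constant time, and the whole input is available at the start. We
remove the first assumption and determine the exact price of relaxing the
second. (See Table~\ref{tab:bounds}.)

A \emph{pure} pointer machine can only follow, copy, and test the equality of
pointers. It is weaker than the machine of \cite{bgkrtw}: deciding on-line
which of two records was created first takes it $\Omega(\log\log n)$ time
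\cite{rpgl}. For the tree problems the arithmetic in \cite{bgkrtw} appears to
be only bookkeeping, and we treat these problems mainly because we need them
as subroutines. The two flowgraph problems are different. The linear-time
algorithms of \cite{bgkrtw} compare preorder numbers on-line, and which
numbers they compare depends on the outcomes of earlier comparisons. Our
first result is that all six problems nevertheless take linear time on a
pure pointer machine.

Our second result concerns input that arrives in batches, each of which must
be answered before the next is seen. We process a batch of $b$ links, NCA
queries, and path-maximum queries in $O(b\log\log(4+n/b))$ amortized time,
and we prove a matching lower bound for every $b$. Thus $m$ queries on a
given tree, presented in $r$ equal batches, take
$\Theta(n+m\log\log(4+rn/m))$ time. The case $r=1$ is the off-line bound of
\cite{bgkrtw}, and the case $r=m$ is the on-line bound
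\cite{ht,at}. The same trade-off governs the dominators of a flowgraph that
grows by batches of new vertices.

Three ideas give these results. The first is to cut a tree greedily into
\emph{blocks} that are both connected and consecutive in preorder. A
depth-first search projects exactly onto such blocks, so each flowgraph
problem reduces to the same problem on the blocks. The second is to express
all interaction among blocks as a static network of minima and maxima. The
network has linear size, and a single sweep through the possible values
evaluates it without comparing any of them. The resulting dominators
algorithm needs no path compression, link-eval structure, or interval
analysis. The third idea is to reduce a batch to an off-line instance of size
$O(b)$ by means of a hierarchy of clusters that is cheap to maintain under
linking.

Section~\ref{sec:defs} gives definitions and earlier results, and
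Section~\ref{sec:tools} develops the basic tools.
Sections~\ref{sec:nca} through~\ref{sec:dom} solve the off-line problems.
Section~\ref{sec:batch} proves the upper and lower bounds for batches, and
Section~\ref{sec:end} says what remains open.

\section{Problem Definitions and Previous Work}
\label{sec:defs}

Logarithms are binary. Every vertex of a rooted forest is its own ancestor
and descendant. We write $p(v)$ for the parent of $v$ and $D(v)$ for the set
of descendants of $v$ in a forest $D$. If $c$ is an ancestor of $x$, then
$(c,x]$ is the tree path from $c$ to $x$ with $c$ omitted.

\subsection{Machines}

A \emph{pure pointer machine} has a finite program and a constant number of
pointer registers. Its memory consists of records, each holding a constant
number of pointers and bits. In one step it can create a record, read or
write a field of a record to which a register points, copy a register, or
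branch on a bit or on the equality of two pointers. Up to constant factors
this is the storage modification machine of Sch\"onhage \cite{sch}.
Ben-Amram \cite{ba} surveys the variants of the model.

A graph is given by incidence lists, with one record per vertex and edge.
These records have a constant number of spare fields. When edges have weights,
one further instruction compares the weights of two given edges; there is no
other access to the weights. A randomized machine can also flip a coin.

\subsection{Off-Line Problems}

A \emph{flowgraph} is a directed graph in which a root $r$ reaches every
vertex. Vertex $v$ \emph{dominates} $w$ if it lies on every path from $r$ to
$w$. The \emph{immediate dominator} $\idom(w)$ of $w\ne r$ is the last
dominator before $w$ on such a path, and it is the parent of $w$ in the
\emph{dominator tree}.

\begin{description}
\item[Off-Line NCAs:] For each of $m$ given pairs of vertices in a rooted
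forest, find the nearest common ancestor.
\item[MST Verification:] For each of $m$ given pairs of vertices in a
weighted tree, find a heaviest edge on the path joining them. (A spanning
tree is minimum exactly when no other edge is lighter than the answer for its
ends.)
\item[MST Construction:] Find the MST of a connected graph with distinct
weights.
\item[Interval Analysis:] Given a flowgraph and a depth-first search tree
$D$, find the \emph{head} $h(v)$ of each vertex $v$. This is the nearest
proper ancestor $u$ that $v$ can reach by a path inside $D(u)$, if there is
one.
\item[Dominators:] Find all immediate dominators in a flowgraph.
\item[Component Trees:] The edges of a tree are inserted in a given order.
Build the binary tree that records how the components merge.
\end{description}

Inverse-Ackermann bounds for these problems go back to
\cite{ahu,tar76,tar79,lt}. Linear bounds were first obtained on random-access
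machines (RAMs) \cite{ht,gt,drt,kkt,ahlt,bkrw} and then on pointer machines
with arithmetic \cite{bgkrtw}. Fraczak et al.~\cite{fgmt} later computed
dominators by set union alone, in linear time on a RAM and inverse-Ackermann
time with ordinary compressed trees. We know of no earlier linear-time
algorithm for dominators or interval analysis on a pure pointer machine. A
recent preprint \cite{gh} reports that $O(m)$ comparisons suffice to
construct an MST, which by \cite{pr} gives a deterministic linear-time
algorithm. We do not use this result; our MST construction remains
randomized.

\subsection{Batched Problems}

\begin{description}
\item[Batched Forest Operations:] Maintain a rooted forest with weighted
edges under five operations: create a vertex; \emph{link} a root below an
arbitrary vertex of another tree; find the root of the tree containing a
vertex; find the NCA of two vertices; find a heaviest edge on the path
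between two vertices. The operations arrive in lists, called \emph{batches}.
Each list has its usual sequential meaning and must be answered before the
next arrives.
\item[Batched Dominators:] Maintain the dominator tree of a growing
flowgraph. A batch is a set of arcs, each entering a vertex that is new in
that batch. The new vertices must be reachable from $r$ and may lie on cycles.
\end{description}

For single NCA queries Harel and Tarjan \cite{ht} proved an
$\Omega(\log\log n)$ lower bound on pointer machines. Alstrup and Thorup
\cite{at} matched it under linking, and Dal Pal\`u et al.~\cite{dpr} matched
it on a pure machine under leaf additions. Dominators in an acyclic graph
reduce to NCAs under leaf additions \cite{rr}. On a RAM, inverse-Ackermann
bounds are known under linking, both for NCAs \cite{gab} and for path maxima
with integer weights \cite{ks}. Anderson et al.~\cite{abt} reduce $b$
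path-maximum queries to a tree of size $O(b)$ with $O(b\log(2+n/b))$ work, in
a structure that also supports cuts; see also \cite{ibab}.

\section{Computing without Arithmetic}
\label{sec:tools}

\subsection{Numbers and Networks}

As in \cite{bgkrtw}, we build a doubly linked master list whose records stand
for $0,1,\ldots,N$, where $N$ is proportional to the size of the input. A
\emph{number} is a pointer into this list. Successors, predecessors, and
equality tests take constant time. With a bucket at each record, radix
sorting orders $O(N)$ tuples of constant length in $O(N)$ time. Hence in
$O(N)$ time we can remove duplicates, match records with equal keys, or make
$O(N)$ comparisons of numbers \emph{that are all specified in advance}. We
use a constant number of such steps, usually without comment.

A \emph{network} is a directed graph whose nodes are constants (numbers), min
nodes, and max nodes. A \emph{solution} gives each constant its own value,
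each min node the minimum value of its predecessors, and each max node the
maximum. An empty minimum is $N$ and an empty maximum is $0$. Cycles are
allowed. The next lemma is a bucketed form of Knuth's generalization of
Dijkstra's algorithm \cite{knuth}.

\begin{lemma}
\label{lem:net}
A network of size $O(N)$ has a least and a greatest solution, and each can be
found in $O(N)$ time.
\end{lemma}
\begin{proof}
For $\theta\ge1$ let $S_\theta$ be the least set that contains every constant
of value at least $\theta$, every max node with some predecessor in the set,
and every min node with all its predecessors in the set. These sets grow as
$\theta$ decreases, so we can compute them incrementally for
$\theta=N,\ldots,1$. When a node enters, delete its outgoing arcs from the
incoming lists of its successors. A max node enters when it first loses an
arc, and a min node enters when its list is empty. Give each node the value
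of $\theta$ at which it enters, or $0$ if it never does. This is a solution.
In any solution, the nodes of value at least $\theta$ include $S_\theta$, so
this one is least. The greatest solution is symmetric.
\end{proof}

If there are no max nodes, the greatest solution gives each node the smallest
constant that reaches it. If there are no min nodes, the least solution gives
each node the largest constant that reaches it.

\subsection{Preorder Blocks}

Let $D$ be a forest on $n$ vertices whose trees have at most $s$ vertices
each. Identify the vertices with their preorder numbers $1,\ldots,n$, so that
each $D(v)$ is an interval, and let $p(v)=0$ if $v$ is a root. Put
\[
g=\lceil\log 2s\rceil^2 .
\]
Scan the vertices in order. Add $v$ to the current \emph{block} if that block
contains $p(v)$ and has fewer than $g$ vertices; otherwise start a new block
with $v$. This takes $O(n)$ time. Each block $B$ is an interval
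$[\tp(B),\last(B)]$ and induces a subtree rooted at $\tp(B)$. Descendants of
$\tp(B)$ that lie outside $B$ therefore exceed $\last(B)$. We write $B(v)$
for the block containing $v$, and we call $\att(B)=p(\tp(B))$ the
\emph{attachment} of $B$.

The blocks determine two forests. In the \emph{cut forest} each block is a
separate tree; the numbering is still a preorder. In the \emph{quotient
forest} each block is a node, and the parent of $B$ is $B(\att(B))$. A block
is \emph{inner} if it has a child in the quotient forest.

\begin{lemma}
\label{lem:inner}
There are at most $n/g$ inner blocks.
\end{lemma}
\begin{proof}
Suppose $|B|<g$. The next vertex, if any, has its parent outside $B$, so it
is not a descendant of $\tp(B)$. Since $D(\tp(B))$ is an interval, it equals
$B$, and $B$ is not inner.
\end{proof}

\subsection{Two Rounds and a Table}

Our off-line problems have a common form. An instance is a forest, possibly
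with a number called a \emph{key} at each vertex, and a list of
\emph{items}. An item is either two vertices of one tree, or a vertex and a
number called a \emph{threshold}. The trees are independent subproblems. The
answer for a vertex or item is a vertex of its tree or null. Repeating an item
changes nothing, and keys and thresholds matter only through comparisons with
keys in the same tree. A tree with $k$ vertices and no repeated items can be
solved in $2^{k^{O(1)}}$ time.

A \emph{block reduction} for such a problem solves any instance in $O(N)$
time, apart from one call on an instance of the same problem on the cut
forest, with no more items. The last step in the following proof is a
topological graph computation in the sense of \cite{bgkrtw}, carried out by
multiset discrimination \cite{cp}.

\begin{lemma}
\label{lem:table}
A problem with a block reduction can be solved in linear time.
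\end{lemma}
\begin{proof}
Apply the reduction with $s=n$ and then with $s=\lceil\log2n\rceil^2$. The
remaining trees have at most $\gamma=O((\log\log 4n)^2)$ vertices. Number the
vertices of each tree from $1$. By one global sort, replace each key or
threshold by the number of distinct keys in its tree that do not exceed it.
Remove repeated items. Each tree is now described by a string of
$O(\gamma^2)$ numbers, none larger than $\gamma$.

Split the strings into classes by their first symbol, split each class by its
second symbol, and so on, visiting only nonempty buckets. This groups equal
strings in time linear in their total length. Solve one tree of each class,
and transfer the answers by walking through corresponding vertices and items
in step. The number of classes and the time per class are both
$2^{\gamma^{O(1)}}$, so their product is $O(n)$.
\end{proof}

\section{Nearest Common Ancestors and Component Trees}
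\label{sec:nca}

A \emph{threshold query} $(x,\tau)$ asks for the nearest ancestor of $x$
whose key is at most $\tau$, or null if there is none. We give a block
reduction for a list of such queries.

Let $\mu(v)$ be the smallest key on the tree path from $\tp(B(v))$ to $v$.
Lemma~\ref{lem:net} gives all these values. If $\mu(x)\le\tau$, pass the
query to the cut forest unchanged. Otherwise, let $B$ be the nearest ancestor
of $B(x)$ in the quotient forest that is a root or has
$\mu(\att(B))\le\tau$. If $B$ is a root, the answer is null. If not, pass on
the query $(\att(B),\tau)$.

To find $B$, test $B(x)$ itself. If it fails, continue from its parent, which
is inner. Process these remaining queries by decreasing threshold, keeping
the inner blocks in disjoint sets. Unite the set of a nonroot inner block
$B'$ with the set of its parent as soon as the threshold falls below
$\mu(\att(B'))$. The block wanted by a query is then the highest block in
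the set of its starting block.

Each set is a list whose members point to a header, and the header records
the highest block. To unite two sets, walk through both lists in step until
one ends, and redirect the members of that one. A query takes constant time.
A block is redirected at most $\log s$ times, so by Lemma~\ref{lem:inner} the
unions take $O(n)$ time. Lemma~\ref{lem:table} now gives:

\begin{lemma}
\label{lem:thr}
Off-line threshold queries take linear time on a pure pointer machine.
\end{lemma}

\begin{theorem}
\label{thm:nca}
A pure pointer machine can answer $m$ off-line NCA queries in $O(n+m)$ time
and build a component tree in $O(n)$ time.
\end{theorem}
\begin{proof}
If $x\le y$, then $\nca(x,y)$ is the nearest ancestor of $y$ that is at most
$x$. This is a threshold query in which each vertex is its own key.

For the component tree, root the given tree. Give the root key $0$, and give
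any other vertex $v$ the position of the edge $(p(v),v)$ counted from the end
of the list. Just before this edge is inserted, $v$ is the highest vertex of
its component. The highest vertex of the component of $p(v)$ is the answer to
the threshold query $(p(v),\mathit{key}(v))$. Answer all these queries first.
Then insert the edges in order, storing each component's node at its highest
vertex.
\end{proof}

\begin{corollary}
\label{cor:int}
If edge weights are numbers, a lightest edge on each of $m$ tree paths can be
found in $O(n+m)$ time.
\end{corollary}
\begin{proof}
Build the component tree for the edges in decreasing order of weight. The NCA
of the ends of a path corresponds to the last edge of the path to be
inserted.
\end{proof}

\section{Exit Networks}
\label{sec:exit}

For a descendant $x$ of $\tp(B)$, let $\pi_B(x)$ be the nearest ancestor of
$x$ in $B$. For an ancestor $c$ of $x$, define the \emph{exits} of the pair
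$(c,x)$ by
\[
\Ex(c,x)=\{\pi_B(x):\tp(B)\in(c,x]\},
\]
and let $x'=\pi_{B(c)}(x)$. The path $(c,x]$ is the disjoint union of
$(c,x']$, which lies in $B(c)$, and the tree paths from $\tp(B(v))$ to $v$
for $v\in\Ex(c,x)$. The vertex $x'$ is the nearest ancestor of $x$ that is at
most $\last(B(c))$, so it can be found by a threshold query.

A pair can have many exits. We represent them implicitly, using the familiar
centroid construction of shortcuts in a tree \cite{as,cha}.

\begin{lemma}
\label{lem:exit}
Given $m$ such pairs, in $O(n+m)$ time we can build an acyclic graph with a
source for each vertex and a sink for each pair, in which source $v$ reaches
sink $(c,x)$ if and only if $v\in\Ex(c,x)$.
\end{lemma}
\begin{proof}
Label the quotient edge from each block $B$ to its parent with $\att(B)$.
Compute a centroid decomposition of the forest of inner blocks. It has depth
at most $\log2s$. Keeping subtree sizes as lists of bits, we spend
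$O(\log2s)$ time per block and level, which totals $O(n)$ by
Lemma~\ref{lem:inner}.

For each centroid $Z$ and each block $B$ of the subtree that $Z$ splits,
create a node $[B,Z]$. If $B\ne Z$, let $B'$ be the neighbor of $B$ toward
$Z$. Give $[B,Z]$ one arc from $[B',Z]$ and one from the source that labels
the edge between $B$ and $B'$. Then the sources that reach $[B,Z]$ are the
labels on the path between $B$ and $Z$. There are $O(n)$ such nodes.

Consider a pair $(c,x)$. If $x\in B(c)$, it has no exits. Otherwise find the
child $z$ of $x'$ toward $x$. This is the nearest ancestor of $x$ with
$p(z)\le\last(B(c))$, another threshold query. Let
$B_0=B(x),B_1,\ldots,B_k=B(z)$ be the path in the quotient forest. The exits
are $x$ and the labels on this path. Give the sink an arc from source $x$.
If $k\ge1$, also give it arcs from source $\att(B_0)$ and from $[B_1,Z]$ and
$[B_k,Z]$, where $Z$ is the NCA of the inner blocks $B_1$ and $B_k$ in the
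centroid decomposition. This $Z$ lies on the path between them.
Theorem~\ref{thm:nca} finds $Z$ for all pairs, and a sort locates the
required nodes.
\end{proof}

We call this graph the \emph{exit network} of the pairs.

\section{Minimum Spanning Trees}
\label{sec:mst}

Split each path-maximum query at the NCA of its ends, so that all queries
have the form $(c,x]$. Here a vertex stands for the edge to its parent. For
each vertex $v$, find a heaviest edge on the path from $\tp(B(v))$ to $v$;
working downward, this takes one comparison per vertex. Place that edge at
source $v$ of the exit network, and propagate heaviest edges in topological
order. Each sink receives a heaviest edge of $(x',x]$. Pass $(c,x']$ to the
cut forest, and combine the two answers by one comparison.

Apply this reduction twice and group the remaining trees by their shapes and
queries, as in Lemma~\ref{lem:table}. Their weights differ, so we follow
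\cite{drt,bgkrtw} and share a comparison strategy instead of an answer.
Koml\'os \cite{kom} proved that the maxima of $q$ given paths in a $k$-vertex
tree can be determined by $O(k+q)$ comparisons. For each class, compute a
strategy of minimum depth by dynamic programming over the $2^{O(\gamma^2)}$
sets of comparison outcomes. For each tree in the class, pair its vertices
with those of the representative and run the strategy, breaking ties by
vertex number. The total time is linear.

The algorithm of Karger, Klein, and Tarjan \cite{kkt} constructs an MST in
linear expected time. It uses coin flips, path maxima, and Bor\r{u}vka steps.
A Bor\r{u}vka step needs only weight comparisons, a graph search, and a sort
to remove parallel edges. Hence:

\begin{theorem}
\label{thm:mst}
A pure pointer machine can find the maxima of $m$ tree paths, and so verify
an MST, in $O(n+m)$ time. It can construct an MST in $O(n+m)$ expected time.
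\end{theorem}

\section{Interval Analysis}
\label{sec:ia}

\subsection{Projecting a Search onto Blocks}

A \emph{search graph} is a directed graph $G$ containing a spanning forest
$D$, numbered in preorder, such that no arc joins different trees and
\begin{equation}
\label{eq:dfs}
\text{if $(x,y)$ is an arc and $x<y$, then $x$ is an ancestor of $y$.}
\end{equation}
Loops and parallel arcs are allowed. A flowgraph with a depth-first search
tree is a search graph. By (\ref{eq:dfs}), an arc that leaves $D(u)$ enters a
vertex smaller than $u$. Consequently \emph{the smallest vertex of a path is
an ancestor of all later vertices on the path}.

For an arc $e=(x,y)$ we always write
\[
c=\nca(x,y),\qquad x'=\pi_{B(c)}(x),\qquad y'=\pi_{B(c)}(y).
\]
If $y\in B(c)$, we call $(x',y)$ a \emph{local arc} of $B(c)$. Equivalently,
the local arcs of $B$ are the pairs $(\pi_B(x),y)$ for which $(x,y)$ is an
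arc, $y\in B$, and $x\in D(\tp(B))$. Let $G_B$ be the graph they form on $B$.
There are at most $m$ local arcs in all, and Section~\ref{sec:nca} finds them
in linear time.

\begin{lemma}
\label{lem:proj}
The graphs $G_B$ together form a search graph on the cut forest. Let
$u\in B$, $v\in B\cap D(u)$, and $x\in D(u)$. Then $G$ has a path from $v$ to
$x$ inside $D(u)$ if and only if $G_B$ has a path from $v$ to $\pi_B(x)$
inside $D(u)$.
\end{lemma}
\begin{proof}
Write $\pi$ for $\pi_B$. The tree arcs within $B$ are local. Let $(\pi(a),b)$
be the local arc obtained from an arc $(a,b)$, and suppose $\pi(a)<b$. If
$a\in B$, then (\ref{eq:dfs}) applies directly. Otherwise $\pi(a)<b<a$, so
the interval $D(\pi(a))$ contains $b$. This proves the first claim.

A local arc $(\pi(a),b)$ expands to the tree path from $\pi(a)$ to $a$
followed by $(a,b)$. Expanding a path of $G_B$ and appending the tree path
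from $\pi(x)$ to $x$ gives the required path of $G$.

Conversely, let $(a,b)$ be an arc of $G$ inside $D(u)$. If $b\in B$, then
$(\pi(a),\pi(b))$ is a local arc. If $b\notin B$, then $\pi(a)$ is an
ancestor of $b$. Indeed, either $a<b$ and (\ref{eq:dfs}) applies, or
$\pi(a)\le\last(B)<b\le a$. So $G_B$ contains a tree path from $\pi(a)$ to
$\pi(b)$. In both cases the new path lies in $D(u)$.
\end{proof}

The last paragraph of this proof is the reason for making blocks consecutive
in preorder.

\subsection{Equations for the Heads}

Write $y\ret u$ if $u$ is an ancestor of $y$ and $y$ reaches $u$ by a path
inside $D(u)$. This relation is reflexive and transitive. Moreover,
\begin{equation}
\label{eq:between}
\text{if $y\ret u$ and $z\in(u,y]$, then $z\ret u$.}
\end{equation}
The head $h(y)$ is the largest $u\ne y$ with $y\ret u$, or $0$ if there is
none. By (\ref{eq:between}) and induction, $y\ret u$ holds exactly when $u$
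is an ancestor of $y$ in the \emph{interval forest}, whose parent function is
$h$. For an ancestor $c$ of $y$ in $D$, define
\[
a(y,c)=\max\{u\le c: y\ret u\},
\]
where an empty maximum is $0$.

\begin{lemma}
\label{lem:compose}
If $z$ is on the tree path from $c$ to $y$, then
$a(y,c)=\min\{a(y,z),a(z,c)\}$.
\end{lemma}
\begin{proof}
If $u=a(y,c)>0$, then $y\ret u$ and $z\ret u$, so both terms on the right are
at least $u$. Conversely, suppose that $u_1=a(y,z)$ and $u_2=a(z,c)$ are
positive. If $u_1\le c$, then $a(y,c)\ge u_1$. Otherwise $u_1\in(u_2,z]$, so
$y\ret u_1\ret u_2$ and $a(y,c)\ge u_2$.
\end{proof}

For $v\in B$ put $f(v)=a(v,\att(B))$, or $f(v)=0$ if $\tp(B)$ is a root. Let
$h_B$ and $a_B$ be the functions $h$ and $a$ for the graph $G_B$. By
Lemma~\ref{lem:proj}, the relation $\ret$ between vertices of $B$ is the same
in $G$ as in $G_B$. Therefore, for $v,c\in B$ with $c$ an ancestor of $v$,
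\begin{equation}
\label{eq:local}
h(v)=\begin{cases}h_B(v)&\text{if }h_B(v)>0,\\ f(v)&\text{otherwise,}\end{cases}
\qquad
a(v,c)=\begin{cases}a_B(v,c)&\text{if }a_B(v,c)>0,\\ f(v)&\text{otherwise.}\end{cases}
\end{equation}
For an arc $e=(x,y)$ put $a(e)=a(y,c)$. Applying Lemma~\ref{lem:compose} at
each attachment between $y$ and $c$ gives
\begin{equation}
\label{eq:ae}
a(e)=\min\bigl(\{a(y',c)\}\cup\{f(v):v\in\Ex(c,y)\}\bigr).
\end{equation}

\begin{lemma}
\label{lem:f}
For $v\in B$, $f(v)$ is the maximum of $a(e)$ over the arcs $e=(x,y)$ such
that $v$ reaches a vertex of $\Ex(c,x)$ in $G_B$.
\end{lemma}
\begin{proof}
Let $t=\tp(B)$. The set $\Ex(c,x)$ meets $B$ exactly when $e$ leaves $D(t)$,
and then it meets $B$ in $\pi_B(x)$. By Lemma~\ref{lem:proj}, the arcs in the
statement are those that leave $D(t)$ from a vertex $x$ that $v$ reaches
inside $D(t)$.

If such an arc has $u=a(e)>0$, then $u$ is a proper ancestor of $t$, and the
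path from $v$ through $e$ to $u$ shows that $f(v)\ge u$. Conversely, suppose
$u=f(v)>0$. Take a path from $v$ to $u$ inside $D(u)$, and let $e=(x,y)$ be
its first arc that leaves $D(t)$. Then $u\le c$ and $y\ret u$, so
$a(e)\ge u$.
\end{proof}

\subsection{The Reduction}

First compute the local heads $h_B$ by a call on the cut forest. For each arc,
obtain $a_{B(c)}(y',c)$ by a threshold query in the local interval forest,
with the vertex numbers of $D$ as keys. Then build a network with a max node
for each vertex $v$ and a min node for each arc $e$. These are to receive the
values $f(v)$ and $a(e)$. Connect them as follows.
\begin{enumerate}
\item Build the exit network of the pairs $(c,y)$ out of min nodes. Each
vertex node feeds its source, and the sink for $e$ feeds node $e$.
\item Feed node $e$ also from the constant $a_{B(c)}(y',c)$ if this is
positive, and from node $y'$ otherwise.
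\item Build the exit network of the pairs $(c,x)$ out of max nodes, and
reverse its arcs. Node $e$ feeds the former sink for $e$, and each former
source feeds its vertex node.
\item For each local arc $(v,w)$, let node $w$ feed node $v$.
\end{enumerate}
Compute the least solution, and obtain the heads from (\ref{eq:local}).

\begin{theorem}
\label{thm:ia}
Interval analysis takes $O(n+m)$ time on a pure pointer machine.
\end{theorem}
\begin{proof}
We show that the vertex nodes receive the values $f$, by induction over the
blocks in increasing order. Suppose node $e$ feeds a vertex of $B$ through
the network of Step~3. Then $e=(x,y)$ leaves $D(\tp(B))$, so $y<\tp(B)$. The
vertex nodes that feed $e$ in Steps~1 and~2 are ancestors of $y$ and hence
lie in earlier blocks. By (\ref{eq:local}) and (\ref{eq:ae}), node $e$
receives $a(e)$. By Step~4, a vertex $v\in B$ then receives the largest value
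fed to any vertex that it reaches in $G_B$. This is $f(v)$ by
Lemma~\ref{lem:f}.

Apart from the call on the cut forest, the time is linear by
Lemmas~\ref{lem:net}, \ref{lem:thr}, and~\ref{lem:exit}. Thus we have a block
reduction, and Lemma~\ref{lem:table} applies.
\end{proof}

\section{Dominators}
\label{sec:dom}

\subsection{Extended Tags}

We use the formulation of \cite{bgkrtw}. Each vertex $w$ of a search graph
has a number $t(w)$, its \emph{tag}. The \emph{extended tag} $\et(w)$ is the
smallest tag of a vertex that reaches $w$ by a path containing no vertex
smaller than $w$. For a flowgraph, let $t(w)$ be the minimum of $w$ and its
predecessors. Then for $w\ne r$, $\et(w)$ is the \emph{semi-dominator}
$\sdom(w)$ of Lengauer and Tarjan, who proved the following.

\begin{lemma}[{\cite[Cor.~1]{lt}}]
\label{lem:lt}
Let $w\ne r$, and let $u$ minimize $\sdom(u)$ on $(\sdom(w),w]$. If
$\sdom(u)=\sdom(w)$, then $\idom(w)=\sdom(w)$. Otherwise
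$\idom(w)=\idom(u)$.
\end{lemma}

Given the semi-dominators, Corollary~\ref{cor:int} finds all the vertices
$u$, and one pass in preorder finds the immediate dominators. It remains to
compute extended tags. They satisfy a recurrence from \cite{lt,bgkrtw}:
\begin{equation}
\label{eq:et}
\et(w)=\min\bigl(\{t(w)\}\cup\{\et(v):(x,w)\text{ is an arc and }v\in(c,x]\}\bigr),
\end{equation}
where $c=\nca(x,w)$. Every $v$ on the right exceeds $w$, by (\ref{eq:dfs}).
So the recurrence has a unique solution, and the left side is at most the
right. For the reverse inequality, take a nontrivial simple path that defines
$\et(w)$, with last arc $(x,w)$. The smallest vertex $v$ before $w$ is an
ancestor of $x$ but not of $w$, and the part of the path up to $v$ shows that
$\et(v)\le\et(w)$.

\subsection{The Reduction}

Let $X(v)$ be the smallest extended tag on the tree path from $\tp(B(v))$ to
$v$. These values play the role of the pushed external dominators of
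\cite{bkrw} and the microtags of \cite{bgkrtw}, which those papers define
only for small subtrees at the bottom of $D$. Define new tags by
\begin{equation}
\label{eq:tprime}
t'(w)=\min\bigl(\{t(w)\}\cup\{X(v):(x,w)\text{ is an arc and }v\in\Ex(c,x)\}\bigr).
\end{equation}

\begin{lemma}
\label{lem:etlocal}
On each block $B$, the function $\et$ coincides with the extended tag of
$G_B$ for the tags $t'$. For $v\in B$, $X(v)$ is the minimum of $t'(z)$ over
the vertices $z$ that reach $v$ in $G_B$.
\end{lemma}
\begin{proof}
Split each path $(c,x]$ in (\ref{eq:et}) at $x'$. The parts $(x',x]$ and the
term $t(w)$ together contribute $t'(w)$. If $w\in B(c)$, then $(x',w)$ is a
local arc whose ends have NCA $c$, and $(c,x']$ is its path in the recurrence
for $G_B$. If $w\notin B(c)$, we claim that $(c,x']$ is empty. Otherwise the
child $z$ of $c$ toward $x$ lies in $B(c)$, and $c\le w<z$, contradicting the
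fact that $B(c)$ is an interval. Thus on $B$ the function $\et$ satisfies the
recurrence for $G_B$ and $t'$. This proves the first claim.

If $u\in B$ is an ancestor of $v$, it follows that $\et(u)=t'(z)$ for some
$z$ that reaches $u$, and hence $v$, in $G_B$. Conversely, the smallest
vertex $u$ on a path of $G_B$ from $z$ to $v$ is an ancestor of $v$ and has
$\et(u)\le t'(z)$.
\end{proof}

Build a network with two min nodes $w^-$ and $w^+$ for each vertex $w$. The
constant $t(w)$ feeds $w^-$, and $w^-$ feeds $w^+$. For each local arc
$(v,w)$, node $v^+$ feeds $w^+$. Add the exit network of the pairs $(c,x)$,
made of min nodes. Node $v^+$ feeds source $v$, and the sink for the arc
$(x,w)$ feeds $w^-$. Compute the greatest solution. Then call the algorithm
on the graphs $G_B$, with the value of $w^-$ as the tag of $w$.

\begin{theorem}
\label{thm:dom}
A pure pointer machine can find all immediate dominators in $O(n+m)$ time.
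\end{theorem}
\begin{proof}
We show that $w^-$ receives $t'(w)$ and $w^+$ receives $X(w)$, by induction
over the blocks in decreasing order. For an arc $(x,w)$, every exit of
$(c,x)$ lies in a block whose top is in $(c,x]$ and so exceeds $w$. Hence
$w^-$ receives $t'(w)$ by (\ref{eq:tprime}). A node $v^+$ receives the
smallest $t'(z)$ such that $z$ reaches $v$ in $G_{B(v)}$, which is $X(v)$ by
Lemma~\ref{lem:etlocal}. By the same lemma the call returns the extended
tags of $G$.

This is a block reduction, where we regard the answer for $w$ as a vertex
whose tag is $\et(w)$. Lemmas~\ref{lem:table} and~\ref{lem:lt} complete the
proof.
\end{proof}

\section{Batches}
\label{sec:batch}

Let $n$ be the total number of vertices created, and put
$L(b)=\log\log(4+n/b)$. The algorithms in this section also run on a pure
pointer machine.

\subsection{Skeletons and Clusters}

The \emph{skeleton} of a vertex set $X$ in a forest consists of $X$ and all
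paths between its members, with every vertex of degree two outside $X$
suppressed. Each skeleton edge points to a heaviest edge of the path that it
replaces. This is the compressed path tree of \cite{abt}, and it has size
$O(|X|)$. Our plan is to extract the skeleton of a batch and run the off-line
algorithms on it.

We ignore edge directions for now, and we may assume that all degrees are at
most three. To arrange this, represent a vertex by a path of copies, joined
by dummy edges lighter than all others. A link appends a new copy to each of
two paths and joins the new copies. There are at most $3n$ copies. To recover
a skeleton in the original forest, contract the skeleton edges that join
copies of one vertex.

Following Frederickson \cite{fred} in outline, call a connected vertex set a
\emph{cluster} if at most three edges leave it. Its \emph{terminals} are the
ends of those edges that lie in the cluster.

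\begin{lemma}
\label{lem:cut}
Let a connected set $C$ be partitioned into $q$ clusters, called atoms.
\begin{enumerate}
\item[(a)] If four edges leave $C$, it can be cut into two clusters that are
unions of atoms.
\item[(b)] If $C$ is a cluster and $q\ge2$, it can be cut into at most three
clusters, each a union of at most $3q/4$ atoms.
\end{enumerate}
\end{lemma}
\begin{proof}
Contract the atoms, and regard the edges leaving $C$ as pendant edges. The
result is a tree of maximum degree three. In (a), the subtree spanned by the
four pendant edges has two nodes of degree three; cut an edge between them.
In (b), some edge leaves at most $\lfloor(2q+1)/3\rfloor\le3q/4$ atoms on
each side. Cut it. At most one side is left by four edges; apply (a) to that
side.
\end{proof}

A \emph{piece} is an edge set of one of three kinds:
\begin{itemize}
\item a single edge, with its ends as terminals;
\item the edges inside a cluster, with the terminals of the cluster;
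\item the edges inside a cluster but not inside a given subcluster, with the
terminals of both.
\end{itemize}
A piece meets the other edges of the forest only at its terminals. Its
\emph{summary} is the skeleton of its terminals within the piece, and has
constant size. The next lemma uses the recursion of van Emde Boas \cite{veb}
on many arguments at once, as in \cite{kr}.

\begin{lemma}
\label{lem:dir}
Let a cluster $C$ consist of at most $k$ atoms, where $k\ge4$. Given the
summaries of the atoms and the edges that leave them, in $O(k^4)$ time we can
build a \emph{directory} with the following property. For any $q\ge1$ marked
atoms, in $O(1+(q-1)\log\log k)$ time it lists the summaries of pieces that
partition the edges inside $C$ but not inside a marked atom. A vertex of a
marked atom is a terminal of every listed piece that it meets.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cut}(b) recursively, and repeat clusters as necessary,
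to get nested partitions of $C$ into clusters of ranks $0,1,\ldots,2^d$,
where $2^d=O(\log k)$. The clusters of rank $0$ are the atoms, the only one
of rank $2^d$ is $C$, and each has at most three constituents of the
preceding rank. Store the summary of every cluster.

For each cluster $A$ of rank $l<2^d$, and each $e\le d$ such that $2^e$
divides $l$, make a record $(A,e)$. It holds the cluster $A'\supseteq A$ of
rank $l+2^e$ and the summary of the edges inside $A'$ but not inside $A$.
Keep the records of $A$ in a list by decreasing $e$. There are
$O(k\log k\log\log k)$ records, and each summary can be computed in $O(k)$
time from the given ones.

A call receives records $(A_1,e),\ldots,(A_q,e)$ with a common $A'$. It must
partition the edges inside $A'$ but not inside any $A_i$. The first call has
$e=d$. If $q=1$, output the stored summary. If $q>1$ and $e=0$, output the
other constituents of $A'$ and the edges between constituents. Otherwise,
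advance to the records $(A_i,e-1)$ and group them by the clusters of rank
$l+2^{e-1}$ that they hold. Make one call on each group. Make one more on
those clusters themselves, with exponent $e-1$; the required record is first
in each list, since the rank is an odd multiple of $2^{e-1}$.

The output is a partition of the required kind by induction. A call with
$q\ge2$ takes $O(q)$ time, including its subcalls with one argument. If it
forms $j$ groups, the sum of ``number of arguments minus one'' over its
subcalls is $(q-j)+(j-1)=q-1$. Each of the $d+1$ depths of recursion
therefore costs $O(q-1)$ in total.
\end{proof}

\subsection{Linking}

Like the structures of \cite{gab,at}, ours has levels of rapidly increasing
size. Put
\[
\kappa=3^7,\qquad k_i=4\kappa\cdot2^{\lfloor1.1^i\rfloor}.
\]
Each tree has a \emph{height} $j\ge1$ and nested partitions into clusters at
levels $0,\ldots,j$. The level-$0$ clusters are the vertices. The only
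level-$j$ cluster, the \emph{summit}, is the whole tree. A cluster at level
$i+1$ is the union of at most $k_i$ \emph{children} at level $i$. It stores
its children, parent, leaving edges, and summary, together with a directory
whose atoms are its children. A new vertex forms a tree of height one.

To link two trees by an edge $\{u,v\}$, let $j$ be the smaller height, found
by climbing from $u$ and $v$ in step. Work upward from level~$1$.
\begin{itemize}
\item At a level below $j$, the clusters containing $u$ and $v$ each gain a
leaving edge. If one now has four, split it by Lemma~\ref{lem:cut}(a).
\item At level $j$, unite the two clusters. One was a summit, so the union
has the same leaving edges as the other, and takes its place.
\item After this, at any level $i+1$, a cluster with more than $k_i$ children
\emph{overflows}. Apply Lemma~\ref{lem:cut}(b) to it recursively, to depth
seven. If it was a summit, its parts become the children of a new summit.
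\end{itemize}
Stop at the first level, $j$ or higher, without an overflow. Rebuild the
directory of every cluster that was changed. Higher directories remain
valid, since enlarging an atom without changing its leaving edges changes no
summary.

At each level, each of at most two clusters is replaced by at most $2\kappa$
clusters. So an overflowing cluster has at most $2k_i+4\kappa\le3k_i$
children. Since $3(3/4)^7<1/2$, it splits into at most $\kappa$ parts, each
with at most $k_i/2$ children.

Let $M_i$ be the number of level-$i$ clusters that ever become children,
counting each part produced by a split as new.

\begin{lemma}
\label{lem:link}
We have $M_0\le3n$ and $M_{i+1}\le M_i2^{-\lfloor1.1^i\rfloor}$. All links
together take $O(n)$ time.
\end{lemma}
\begin{proof}
Give a level-$(i+1)$ cluster with $q$ children potential $q$ if it is a
summit, and $\max\{0,q-k_i/2\}$ otherwise. A new child raises the total
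potential by at most one. Unions and splits by Lemma~\ref{lem:cut}(a) do not
raise it, and an overflow lowers it by at least $k_i/2$. Hence the number $F$
of overflows at level $i+1$ is at most $2M_i/k_i$.

The number of trees of height above $i+1$ increases only through such an
overflow, and it decreases at every link with $j>i+1$. So there are at most
$F$ such links. Each produces at most four clusters at level $i+1$ by
Lemma~\ref{lem:cut}(a). Thus $M_{i+1}\le(\kappa+4)F\le4\kappa M_i/k_i$, as
claimed. It follows that
\[
M_i\le3n\,2^{-(10\cdot1.1^i-10-i)} .
\]

A link that changes level $i+1$ either gives that level a new child or has
$j\ge i+1$. There are at most $M_i$ links of the first kind. There are also
at most $M_i$ of the second: this is clear for $i=0$, and for $i\ge1$ their
number is at most the number of overflows at level $i$. Each such link spends
$O(k_i^4)$ time at level $i+1$. The total is $O(\sum_iM_ik_i^4)=O(n)$.
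\end{proof}

\subsection{Processing a Batch}

\begin{lemma}
\label{lem:skel}
Given a set $X$ of $b$ vertices, we can find the summits of their trees and
the skeleton of $X$ in $O(bL(b))$ time.
\end{lemma}
\begin{proof}
Working upward, mark the clusters that meet $X$. Let $b_i$ be the number of
marked level-$i$ clusters other than summits, so that
$b_i\le\min\{b,M_i\}$. Query the directory of each marked cluster with its
marked children. Since $\log\log k_i=O(i+1)$, level $i+1$ takes
$O(b_i+(b_i-b_{i+1})(i+1))$ time. Summation by parts bounds the total by
$O(\sum_ib_i)$. By Lemma~\ref{lem:link}, $M_i\le b$ for some $i=O(L(b))$,
and $M_i$ at least halves at each later level. Thus $\sum_ib_i=O(bL(b))$.

The pieces returned partition the edges of the trees that meet $X$. They meet
one another, and meet $X$, only at terminals. The union of their summaries
therefore represents every path between members of $X$. Deleting leaves and
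suppressing vertices of degree two outside $X$ yields the skeleton, in time
linear in the size of this union.
\end{proof}

Each summit records the root of its tree. To process a batch, create its new
vertices, and let $X$ consist of the vertices named in the batch and the
roots of their trees. Extract the skeleton of $X$, add the edges of the links
in the batch, and root the result. This forest has size $O(b)$.

Finding a root at a given moment is a threshold query on the times at which
vertices cease to be roots. Such queries also tell whether two vertices are
in the same tree at that moment. If they are, later links change neither
their NCA nor the path between them, so Theorems~\ref{thm:nca}
and~\ref{thm:mst} answer the remaining queries. All this takes $O(b)$ time,
using a master list of length $O(b)$. Finally, perform the links on the
hierarchy, and use Lemma~\ref{lem:skel} to record the new roots at their
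summits. We obtain:

\begin{theorem}
\label{thm:batch}
A pure pointer machine can process batches of $b_1,b_2,\ldots$ forest
operations in total time $O(n+\sum_ib_iL(b_i))$.
\end{theorem}

\begin{corollary}
\label{cor:batchdom}
The same bound holds for batched dominators, where $b_i$ is the number of
arcs in the $i$th batch.
\end{corollary}
\begin{proof}
No arc leads from a new vertex to an old one, so the old dominator tree does
not change. Let $X$ consist of $r$ and the old vertices with an outgoing arc
in the batch. Form a flowgraph $G'$ from the skeleton of $X$ in the dominator
tree, directed away from $r$, and the arcs of the batch.

Let $w$ be new, and let $Y\subseteq X$ be the set of old vertices that reach
$w$ by arcs of the batch. In both $G$ and $G'$, a path from $r$ to $w$
consists of an old path to a vertex of $Y$ followed by arcs of the batch.
Hence $w$ has the same new dominators, in the same order, in both graphs. Its
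old dominators are the common dominators of $Y$. The last of these is the NCA
of $Y$, which belongs to the skeleton. So $\idom(w)$ is the same in $G$ and
$G'$. Apply Theorem~\ref{thm:dom} to $G'$, and link each new vertex below its
immediate dominator.
\end{proof}

\subsection{A Matching Lower Bound}

We now allow records to hold arbitrary data, and we allow arbitrary
computation on the data. We assume only that there are at most $d$ registers
and at most $d$ pointers per record, for a constant $d$, and that a step
reads at most one pointer. Queries and answers are pointers to the records of
vertices or edges. The proof extends the argument of Harel and Tarjan
\cite{ht} to queries that may share their work.

\begin{theorem}
\label{thm:lower}
Let $T$ be a complete binary tree with $n$ vertices. For every $b$ there is a
distribution on batches of $b$ NCA queries in $T$ such that, from any initial
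contents of memory, any pointer machine takes $\Omega(bL(b))$ steps with
probability at least $1/2$. The same holds for $b$ path-maximum queries, and
for batched dominators with $2b$ arcs.
\end{theorem}
\begin{proof}
Let $\ell$ be the height of $T$ minus $\lceil\log b\rceil$. If $\ell$ is at
most a constant, the claimed bound is the trivial $\Omega(b)$. Otherwise
$\log\ell=\Theta(L(b))$, and $T$ has $b$ disjoint complete subtrees of height
$\ell$. Independently in the $i$th subtree, choose a uniform leaf $u_i$ and a
uniform height in $\{1,\ldots,\ell\}$. Let $x_i$ be the ancestor of $u_i$ at
that height, and let $v_i$ be a uniform leaf below the other child of $x_i$.
The $i$th query is $\{u_i,v_i\}$, and its answer is $x_i$. The distribution
is symmetric in $u_i$ and $v_i$.

Fix the memory and any coin flips, and call the records and pointers present
before the batch \emph{old}. Consider a run of at most $t$ steps. It starts
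with pointers to the $u_i$, the $v_i$, and the targets of the registers. Any
pointer that it writes is one that it already held. So it first reaches every
other old record by reading an old pointer. These pointers form a forest with
at most $t$ arcs that contains every $x_i$. At least $b/2$ of the $x_i$ lie
in trees rooted at register targets or vertices $u_i$, or else at least $b/2$
lie in trees rooted at register targets or vertices $v_i$. By symmetry, it
suffices to bound the probability that a forest of the first kind exists.

Condition on $u_1,\ldots,u_b$. Describe such a forest in breadth-first order,
using $d$ bits per record to say which pointers are followed and one bit to
flag the answers. There are at most $2^{(d+1)(t+b+d)}$ descriptions, and each
determines its flagged records. The $x_i$ are independent, lie in disjoint
subtrees, and are each uniform over $\ell$ vertices. Thus a description that
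flags at least $b/2$ records flags only answers with probability at most
$\ell^{-b/2}$. For $t=b\log\ell/(4(d+1))$, the probability that the run
succeeds is at most
\[
2\cdot2^{(d+1)(b+d)}\,\ell^{-b/4},
\]
which is at most $1/2$ once $\log\ell\ge4((d+1)^2+2)$.

For path maxima, give the edges distinct weights that increase with height.
The answer to $\{u_i,v_i\}$ is then the heavier edge from $x_i$ to a child,
and the same argument applies. For dominators, take $T$ as the flowgraph and
add, for each $i$, a vertex with arcs from $u_i$ and $v_i$. Its immediate
dominator is $x_i$.
\end{proof}

The tree does not depend on $b$, and the memory is arbitrary. The bound
therefore applies to each batch of a sequence, so amortization cannot improve
Theorem~\ref{thm:batch} for any choice of batch sizes.

\section{Concluding Remarks}
\label{sec:end}

The six linear bounds of \cite{bgkrtw} need no arithmetic. For NCAs, path
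maxima, and dominators they do need off-line input, in a precise sense:
constant time per operation is possible with batches of size $b$ if and only
if $b=\Omega(n)$.

Several questions are not settled here. Our algorithms let many records point
to one bucket, and we do not know whether the off-line bounds hold when the
number of pointers into a record is also bounded, as on a
Kolmogorov--Uspensky machine. We have not examined whether deterministic
linear-time MST construction is possible without arithmetic. Finally,
Theorem~\ref{thm:batch} does not support cuts, and we do not claim that it is
optimal when the only queries ask for roots.

\end{document}
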